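\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}

\title{Spreadability, Permutation-Fair Dice and the Primorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $n$ dice is permutation-fair if a simultaneous roll puts the dice into each of the $n!$ orders with the same probability. If all dice have $m$ faces, then $m$ must be divisible by every prime up to $n$. We prove that for large $n$ this condition is also sufficient, so that the least number of faces is exactly the primorial of $n$. When the dice may have different sizes, we show that the least total number of faces is $e^{(1/2+o(1))n}$. The proofs rest on the polynomial dependence of unshuffle moments on the number of copies, which underlies the theory of cumulants for spreadability systems. We use it first to write the error of an almost fair set of dice as a short word with positive and negative letters, and then to remove the negative letters at a quasi-polynomial cost.
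\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: fair dice and divisibility}
Suppose that $n$ players decide their order of play by rolling one die each. The $i$th die has $m_i$ equally likely faces, and no number appears on two different dice. The dice are called \emph{permutation-fair} if all $n!$ orders of the rolled values have the same probability. Such dice became known as \emph{Go First Dice} through the work of Ford and Harshbarger; see \cite{FGHP} for the history and for constructions. The basic question is how few faces are needed.

There is a well-known arithmetic obstruction. Every subset of a permutation-fair set is permutation-fair, and therefore
\begin{equation}\label{D}
|S|!\ \text{ divides }\ \prod_{i\in S}m_i\qquad\text{for all }S\subseteq[n]. \tag{D}
\end{equation}
If all $m_i$ are equal to $m$, this says that $m$ is a multiple of the \emph{primorial}
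\[
n\#=\prod_{p\le n}p=e^{(1+o(1))n},
\]
where $p$ always denotes a prime. For unequal sizes it forces a die with at least $e^{(1/2+o(1))n}$ faces.

Constructions are harder to find, since fairness prescribes $n!$ probabilities, far more than the number of faces suggested by \eqref{D}. Babson et al.\ \cite{BDIPTT} describe the rankings of independent random variables by words, and use quadrature rules in the case of faces with arbitrary weights. The closest work to ours is that of Gaven\v{c}iak, Haeupler and Rozho\v{n} \cite{GHR} on general constructions of permutation-fair dice. They note that the arithmetic bound makes almost all dice exponentially large. They also prove that the least possible size of one prescribed die has order $n^2$ \cite[Theorem~4.3]{GHR}, by a construction which does not improve the minimum total size. We had access to only part of \cite{GHR} and do not quote its upper bound for the total size. We know of no earlier construction which reaches either of the two lower bounds above, even up to a factor $e^{o(n)}$.

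\subsection{Main objectives of the present paper}
Our first goal is to show that for many dice of equal size \eqref{D} is the only obstruction. Our second goal is to find the exponential growth rate of the least total number of faces.

The method starts from an idea of Hasebe and Lehner \cite{HL}. In a spreadability system the moments of a sum of $N$ copies are polynomials in $N$, and cumulants are obtained by extracting coefficients. For the unshuffle system these polynomials are the homogeneous components of $(e^{x_1}\cdots e^{x_n})^N$. Dice are not considered in \cite{HL}, but fairness is a statement about unshuffle moments (Remark~\ref{rem:HL}). We use polynomiality in two ways. Extraction of coefficients isolates the parts of the error and controls their denominators. Evaluation at $N=0$ tells us what would happen if letters stood next to each other, when in fact they have been spread far apart.

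Several other ingredients are borrowed. The group in which we work is Milnor's reduced free group \cite{Mil}, and its decomposition letter by letter is familiar from link homotopy \cite{HaLi}. Dud\'ik and Schulman \cite{DS} doubled the order of agreement of two words by means of equal sums of powers, and Lemma~\ref{lem:return} follows this pattern. Linear combinations of powers of a product formula are standard in numerical analysis \cite{BCR}. The overall plan consists of an approximate solution, a signed correction and an absorbing structure, as in the theory of designs \cite{Kee}.

\subsection{Main results and structure of the paper}

\begin{theorem}\label{thm:equal}
There is $n_0$ such that for all $n\ge n_0$ and $m\ge1$ the following holds. A permutation-fair set of $n$ dice with $m$ faces each exists if and only if every prime $p\le n$ divides $m$. In particular the least such $m$ is $n\#$.
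\end{theorem}

\begin{theorem}\label{thm:total}
The least total number of faces of a permutation-fair set of $n$ dice is $e^{(1/2+o(1))n}$.
\end{theorem}

In Section~\ref{sec:words} we translate the problem into a nilpotent group $G$ with generators $1+x_i$. Fair dice of sizes $m_i$ exist precisely when $\exp(\sum m_ix_i)$ is a product of these generators without inverses.

In Section~\ref{sec:absorb} we show that a long power $T^N$ of a suitable positive word can absorb any short word $h$, in the sense that $hT^N$ is again positive. No denominators occur here, and the loss in length is only quasi-polynomial in $n$.

In Section~\ref{sec:defect} we assume that $T$ is fair up to some order $k$ and prove that the defect $h=\exp(\sum m_ix_i)T^{-N}$ is a short word (Proposition~\ref{prop:defect}). This is where divisibility enters.

In Section~\ref{sec:construction} we apply these two steps twice, first to reach order $n^{0.6}$ and then to reach order $n$. The outcome is a general criterion (Theorem~\ref{thm:criterion}) which implies both theorems. Section~\ref{sec:open} lists some open problems, and the lemma on equal sums of powers is proved in Appendix~\ref{app}. Besides the prime number theorem, the only outside result used is the sunflower lemma.

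\section{Dice, words and polynomiality}\label{sec:words}

\subsection{Notation and terminology}
Throughout, $n\ge2$ and all constants implied by $O(\cdot)$ are absolute. Let $\A$ be the quotient of $\Q\langle x_1,\dots,x_n\rangle$ by the span of all monomials with a repeated letter. We write $\A_{\ge j}$ and $\A_{>j}$ for the ideals spanned by the monomials of degree $\ge j$ and $>j$. The projections onto degree $j$ and onto $\A_{\ge j}$ are denoted by $\Pi_j$ and $\Pi_{\ge j}$. Since $\A_{>n}=0$, exponentials and logarithms are finite sums.

Let $G$ be the group and $G^+$ the monoid generated by the elements $1+x_i$. Elements of $G^+$ are called \emph{positive}. Note that $(1+x_i)^c=1+cx_i$ for $c\in\Z$. For $a\in\Z^n$ we put
\[
a_S=\prod_{i\in S}a_i,\qquad Z_a=\sum_i a_ix_i,
\]
and we let $D_a$ be the endomorphism of $\A$ with $D_ax_i=a_ix_i$. It maps $G$ into $G$, and it maps $G^+$ into $G^+$ if all $a_i\ge0$. For an integer $\lambda$ we write $D_\lambda=D_{(\lambda,\dots,\lambda)}$.

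\subsection{Fair dice as positive elements}
List all faces of a set of dice in increasing order and record the die to which each belongs. This gives a word $w=w_1\cdots w_L$ over $[n]$, and every word arises in this way. Put $\Phi(w)=(1+x_{w_1})\cdots(1+x_{w_L})$.

\begin{prop}\label{prop:fair}
Permutation-fair dice of sizes $m=(m_1,\dots,m_n)\in\N^n$ exist if and only if $\exp(Z_m)\in G^+$.
\end{prop}
\begin{proof}
The coefficient of $x_{i_1}\cdots x_{i_j}$ in $\Phi(w)$ counts the rolls of the dice in $S=\{i_1,\dots,i_j\}$ which produce this order. In particular the coefficient of $x_i$ is the size of the $i$th die. The dice are permutation-fair if and only if every such coefficient equals $m_S/|S|!$, and this is the corresponding coefficient of $\exp(Z_m)$.
\end{proof}

\begin{exa}
For $w=1221$ we get $\Phi(w)=1+2x_1+2x_2+2x_1x_2+2x_2x_1=\exp(2x_1+2x_2)$. The dice are $\{1,4\}$ and $\{2,3\}$.
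\end{exa}

\begin{remark}\label{rem:HL}
Let $F_i$ be the set of positions of $i$ in $w$. In the unshuffle spreadability system of \cite[Section~6]{HL}, the part of $\Phi(w)$ which contains exactly the letters in $S$ is the moment
\[
\tilde\varphi\Bigl(\prod_{i\in S}\sum_{t\in F_i}x_i^{(t)}\Bigr).
\]
The dot operation of \cite{HL} corresponds to the word $(12\cdots n)^N$, and the cumulants are the parts of the coefficient of $N$, that is, of $\log\Phi(12\cdots n)$. In this language $w$ is fair when all cumulants of order at least two in $\log\Phi(w)$ vanish.
\end{remark}

\subsection{Polynomial dependence on the number of copies}
For $T\in G$ and $v\in\Z$ we have
\begin{equation}\label{eq:poly}
T^v=\sum_{e=0}^n\binom ve(T-1)^e=\exp(v\log T).
\end{equation}
Thus $T^v$ is a polynomial in $v$ whose coefficient of $v^e$ lies in $\A_{\ge e}$. This property is preserved by sums and products, and it forces the degree in $v$ to be at most $n$.

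We also need several variables, as in \cite[Section~3]{HL}. Let $[n]$ be partitioned into \emph{blocks} $B_1,\dots,B_r$ of size at most $\beta$, and put $\Lambda=\lcm(1,\dots,\beta)$. The \emph{type} of a set $S$, or of a monomial with letters $S$, is $\sigma=(|S\cap B_1|,\dots,|S\cap B_r|)$. Let $\Pi_\sigma$ be the projection onto the monomials of type $\sigma$. For $1\le d\le n$ let $\K$ be the set of types with $|\sigma|=\sum\sigma_g\le d$. Then
\begin{equation}\label{eq:K}
\#\K\le(n+1)^d,\qquad \#\K\le\prod_g(|B_g|+1).
\end{equation}
We identify $\lambda\in\Z^r$ with the vector in $\Z^n$ which equals $\lambda_g$ on $B_g$, and use multi-index notation $\lambda^\sigma$, $\binom\lambda\kappa$, $\kappa!$.

\begin{lemma}\label{lem:proj}
For $\sigma\in\K$ there are rational numbers $\gamma_{\sigma,\lambda}$ such that
\[
\Pi_\sigma=\sum_{\lambda\in\K}\gamma_{\sigma,\lambda}D_\lambda\quad\text{on }\A/\A_{>d},
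\]
where $\gcd(d!,\Lambda^{|\sigma|})\,\gamma_{\sigma,\lambda}\in\Z$ and $|\gamma_{\sigma,\lambda}|\le\sum_{\kappa\in\K}2^{|\kappa|}$.
\end{lemma}
\begin{proof}
On $\A/\A_{>d}$ the operator $D_z=\sum_{\sigma\in\K}z^\sigma\Pi_\sigma$ is a polynomial in $z\in\Z^r$. The set $\K$ is closed under decreasing coordinates, so Newton's formula reads
\[
D_z=\sum_{\kappa\in\K}\binom z\kappa\sum_{\lambda\le\kappa}(-1)^{|\kappa-\lambda|}\binom\kappa\lambda D_\lambda .
\]
Take the coefficient of $z^\sigma$. In one variable,
\begin{equation}\label{eq:binom}
\binom zu=\frac zu\prod_{s=1}^{u-1}\Bigl(\frac zs-1\Bigr)\qquad(u\ge1).
\end{equation}
The absolute values of the coefficients of this polynomial sum to $1$, and $\binom{\Lambda z}{u}$ has integer coefficients when $u\le\beta$. Hence the coefficient of $z^\sigma$ in $\binom z\kappa$ has absolute value at most $1$ and becomes an integer after multiplication by $\Lambda^{|\sigma|}$. It also becomes an integer after multiplication by $\kappa!$, which divides $d!$.
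\end{proof}

With a single block the lemma gives, for $0\le j\le d$,
\begin{equation}\label{eq:radial}
\Pi_j=\sum_{\lambda=0}^d\gamma_{j,\lambda}D_\lambda\quad\text{on }\A/\A_{>d},\qquad d!\,\gamma_{j,\lambda}\in\Z,\quad|\gamma_{j,\lambda}|\le2^{d+1}.
\end{equation}

\subsection{Lengths and the decomposition by letters}
\begin{definition}
Fix \emph{weights} $b\in\N^n$. The \emph{length} $|u|$ of $u\in G$ is the least number of factors of the form $1+cx_i$, with $c\in\Z$ and $|c|\le b_i$, whose product is $u$.
\end{definition}

Clearly $|D_au|\le\|a\|_\infty|u|$. For Theorem~\ref{thm:equal} only the weights $b_i=1$ are needed.

The rule $x_l*y=x_ly-yx_l$ extends to a left action $*$ of the algebra $\A$ on itself, because monomials with a repeated letter act as zero. As $x_lyx_l=0$, we have $u*y=uyu^{-1}$ for $u\in G$. The same formula holds when $u$ is the exponential of a linear form, or a product of such elements.

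Let $M_i$ be the additive group generated by the elements $u*x_i$, $u\in G$. It is stable under $G$ and under all $D_a$. Any two elements of $\A$ all of whose monomials contain $x_i$ have product zero. Therefore
\begin{equation}\label{eq:abelian}
(1+y)(1+y')=1+y+y'\qquad(y,y'\in M_i),
\end{equation}
and $1+M_i$ is an abelian normal subgroup of $G$.

For $u\in\A$ let $u_{[i]}$ be obtained by setting $x_l=0$ for all $l>i$. If $u\in G$, move all factors involving $x_i$ in a word for $u_{[i]}$ to the left. By \eqref{eq:abelian} this gives
\begin{equation}\label{eq:comb}
u_{[i]}=(1+y_i)\,u_{[i-1]},\quad y_i\in M_i,\qquad\text{and hence}\qquad u=(1+y_n)\cdots(1+y_1).
\end{equation}
We call $y_i$ the $i$th \emph{component} of $u$. Replacing $x_i$ by $cx_i$ replaces $y_i$ by $cy_i$. If $u\in1+\A_{\ge j}$, then all its components lie in $\A_{\ge j}$.

\section{Spreading and absorption}\label{sec:absorb}

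\subsection{Schedules}
In this section we fix $T\in G$ and integers $\rho,R\ge1$ with $|T|\le R\rho$. We put
\[
J=\lceil\log_2(n+1)\rceil,\qquad P=n^{25}.
\]
Lemma~\ref{lem:PTE} provides disjoint sets $Q_0,\dots,Q_n\subseteq\{0,\dots,P-1\}$ with $0\in Q_0$, and numbers $\epsilon_v\in\{0,\pm1\}$, such that every polynomial $f$ of degree at most $n$ satisfies
\begin{equation}\label{eq:PTE}
\sum_{q\in Q_0}f(q)=\dots=\sum_{q\in Q_n}f(q),\qquad f(0)=\sum_{v=1}^{P-1}\epsilon_vf(v).
\end{equation}

\begin{definition}
A \emph{schedule} of \emph{duration} $N$ and \emph{amplitude} $\alpha$ is a sequence $s=(s_0,\dots,s_{N-1})$ in which each entry has the form $s_t=D_aw$, for some $w\in G$ with $|w|\le\rho$ and some $a\in\Z^n$ with $\|a\|_\infty\le\alpha$. Its \emph{value} is the ordered product
\[
\val(s)=\prod_{t=0}^{N-1}T^ts_tT^{-t}.
\]
\end{definition}

The point of the definition is the identity
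\begin{equation}\label{eq:value}
\val(s)\,T^N=(s_0T)(s_1T)\cdots(s_{N-1}T).
\end{equation}
If all $s_tT$ are positive, then so is the left hand side. Appending entries $1$ does not change the value, and the concatenation of $s$ and $s'$ has value $\val(s)\,(T^N*\val(s'))$. Our aim is to show that every element of $G$ is the value of a schedule of comparable size.

\subsection{Returning to the identity}
\begin{lemma}\label{lem:return}
Every schedule of duration $N$ and amplitude $1$ is the initial segment of a schedule of duration $P^JN$, amplitude $n^J$ and value $1$.
\end{lemma}
\begin{proof}
For $z\in\Z^n$ let $D_zs$ be the schedule with entries $D_zs_t$; the element $T$ is left unchanged. Each factor $z_i$ comes with a letter $x_i$, so
\[
\val(D_zs)=1+\sum_{S\ne\emptyset}z_SC_S
\]
with coefficients $C_S\in\A$ independent of $z$. Say that $s$ has \emph{depth} $j$ if $C_S=0$ whenever $|S|<j$. Every schedule has depth $1$, and a schedule of depth $2^J>n$ has value $1$. It is therefore enough to extend a schedule of depth $j$ to one of depth $2j$, while multiplying the duration by $P$ and the amplitude by $n$.

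Define vectors $\eta^q\in\Z^n$ for $0\le q<P$ by
\[
\eta^q=
\begin{cases}
(1,\dots,1),&q\in Q_0,\\
(0,\dots,0,-l,1,\dots,1)\quad\text{with $-l$ in position $l$},&q\in Q_l,\ 1\le l\le n,\\
(0,\dots,0),&\text{otherwise}.
\end{cases}
\]
Let $s'$ be the concatenation of $D_{\eta^0}s,\dots,D_{\eta^{P-1}}s$. It begins with $s$ because $0\in Q_0$. If $0<|S|<2j$, products of two nonconstant terms do not contribute to the coefficient of $z_S$ in $\val(D_zs')$. This coefficient is therefore
\[
\sum_q(\eta^q)_S\,f(q),\qquad f(q)=T^{qN}*C_S,
\]
where $N$ is the duration of $s$. Let $i=\min S$. Then $(\eta^q)_S$ equals $1$ on $Q_0,\dots,Q_{i-1}$, equals $-i$ on $Q_i$, and vanishes elsewhere. By \eqref{eq:poly} the function $f$ is a polynomial of degree at most $n$, so the sum is zero by \eqref{eq:PTE}.
\end{proof}

\subsection{Extrapolation to zero spreading}
\begin{lemma}\label{lem:component}
Let $|h|\le\ell\rho$ with $\ell\in\N$, and let $y$ be a component of $h$. Then $1+y$ and $1-y$ are values of schedules of duration $P^{J+2}\ell$ and amplitude $n^J$.
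\end{lemma}
\begin{proof}
Let $y$ be the $i$th component and write $h=w_0\cdots w_{\ell-1}$ with $|w_t|\le\rho$. Put $a(c)=(1,\dots,1,c,0,\dots,0)$, with $c$ in position $i$. We spread the word by a factor $v$ and define
\[
H(v,c)=\prod_{t=0}^{\ell-1}T^{vt}\bigl(D_{a(c)}w_t\bigr)T^{-vt}.
\]
By \eqref{eq:comb} we have $D_{a(c)}w_t=(1+cz_t)D_{a(0)}w_t$ with $z_t\in M_i$. Moving the factors $1+cz_t$ to the left, we obtain
\[
H(v,c)=\bigl(1+c\,y(v)\bigr)H(v,0),\qquad y(v)\in M_i,\quad y(0)=y.
\]
Here $y(v)=H(v,1)H(v,0)^{-1}-1$ is a polynomial in $v$ of the kind described after \eqref{eq:poly}.

For $1\le v<P$ and $c\in\{0,\pm1\}$, the element $H(v,c)$ is the value of a schedule of duration $P\ell$ and amplitude $1$. Extend the schedule for $c=0$ by Lemma~\ref{lem:return} to one of duration $W=P^{J+1}\ell$ and value $1$. Then replace its initial segment by the schedule for $H(v,c)$. The new value is $H(v,c)H(v,0)^{-1}=1+c\,y(v)$.

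Now take $c=\epsilon_v$, and concatenate a trivial schedule of duration $W$ with these schedules for $v=1,\dots,P-1$. By \eqref{eq:abelian} and \eqref{eq:PTE} the value is
\[
1+\sum_{v=1}^{P-1}\epsilon_v\,T^{vW}*y(v)=1+y(0).
\]
The choice $c=-\epsilon_v$ gives $1-y$.
\end{proof}

\begin{theorem}\label{thm:schedule}
There is an integer $\Omega=\exp\bigl(O(\log^3n+\log n\log R)\bigr)$ with the following property. Every $h\in G$ with $|h|\le\ell\rho$, $\ell\in\N$, is the value of a schedule of duration $\Omega\ell$ and amplitude $n^J$.
\end{theorem}
\begin{proof}
Suppose that $h\in1+\A_{\ge j}$, so that its components $y_1,\dots,y_n$ lie in $\A_{\ge j}$. Divide time into slots of duration $W=P^{J+2}\ell$, numbered from $0$. The integers $v(nP+i)$, with $1\le v<P$ and $1\le i\le n$, are distinct and smaller than $2nP^2$. In the slot with number $v(nP+i)$ place a schedule of value $1+\epsilon_vy_i$ from Lemma~\ref{lem:component}, and fill the other slots with entries $1$. We get a schedule of duration $N_1=2nP^2W$. By \eqref{eq:PTE} and \eqref{eq:comb} its value $B$ satisfies
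\[
B\equiv1+\sum_i\sum_v\epsilon_v\,T^{v(nP+i)W}*y_i=1+\sum_iy_i\equiv h\pmod{\A_{\ge2j}}.
\]
Hence $h=B\,(T^{N_1}*h')$, where
\[
h'=(BT^{N_1})^{-1}\,h\,T^{N_1}\in1+\A_{\ge2j}.
\]
By \eqref{eq:value},
\[
|h'|\le N_1(n^J+R)\rho+\ell\rho+N_1R\rho\le\Xi\ell\rho,\qquad \Xi=2nP^{J+4}(n^J+2R+1).
\]
It remains to append a schedule of value $h'$. We start with $j=1$ and repeat this step $J$ times, after which the remaining element is $1$. The total duration is at most $J\Xi^J\ell$.
\end{proof}

\begin{corollary}\label{cor:absorb}
Let $\alpha$ be an integer with $n^J\le\alpha\le\exp(O(\log^2n))$. Let $g$ be the product of the elements $1+\alpha b_lx_l$, $l\in[n]$, in any order. There is an absolute constant $C_1$ such that $hg^N\in G^+$ whenever $h\in G$ and $N\ge e^{C_1\log^3n}|h|$.
\end{corollary}
\begin{proof}
After relabelling we may assume that the order is increasing. Let $p_i$ be the product of the first $i-1$ factors, and let $p_i'$ be the product of the same factors in reverse order. The rule $\phi(x_i)=p_ix_ip_i^{-1}$ defines an endomorphism of $\A$, because every monomial of $\phi(x_i)$ contains $x_i$. Induction on $i$ shows that $\phi(p_i')=p_i$, and therefore
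\[
\phi\bigl((p_i')^{-1}(1+cx_i)p_i'\bigr)=1+cx_i.
\]
Thus $h=\phi(h')$ with $|h'|\le(2n\alpha+1)|h|$, and $g=\phi(T)$ for $T=p_{n+1}'$.

Apply Theorem~\ref{thm:schedule} to $h'$ and this $T$, with $\rho=1$ and $R=n\alpha$. Each entry of the schedule has the form $1+cx_i$ with $|c|\le\alpha b_i$. The element $\phi(1+cx_i)\,g$ arises from $g$ by changing the coefficient of the $i$th factor to $\alpha b_i+c\ge0$, so it is positive. Now apply $\phi$ to \eqref{eq:value}.
\end{proof}

\section{Short words for the defect}\label{sec:defect}

\subsection{Multiplication by large integers}
Fix $1\le d\le n$ and a letter $i$. In this section $\equiv$ denotes congruence modulo $\A_{>d}$. For $y\in\A$ put
\[
\|y\|=\min\{|1+z|:z\in M_i,\ z\equiv y\},
\]
with $\|y\|=\infty$ if there is no such $z$. By \eqref{eq:abelian} this function is subadditive and even. Moreover
\[
\|D_ay\|\le\|a\|_\infty\|y\|,\qquad\|u*y\|\le\|y\|+2|u|\qquad(a\in\Z^n,\ u\in G).
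\]
A large integer factor can be distributed over several letters, at the price of first deciding which letters occur.

\begin{lemma}\label{lem:mark}
Let $1\le t\le n$, let $c\neq0$ be an integer and let $\Pi$ be $\Pi_t$ or $\Pi_{\ge t}$. Then
\[
\|c\,\Pi y\|\le(8n)^t|c|^{1/t}\|y\|.
\]
\end{lemma}
\begin{proof}
For disjoint $S,Y\subseteq[n]$ with $|S|=t$, let $\Pi_{S,Y}$ project onto the monomials which contain all letters of $S$ and otherwise only letters of $Y$. Given integers $a_l$, $l\in S$, inclusion--exclusion yields
\[
a_S\,\Pi_{S,Y}=\sum_{U\subseteq S}(-1)^{|S\setminus U|}D_{a^U},
\]
where $a^U$ equals $a$ on $U$, equals $1$ on $Y$ and vanishes elsewhere. Expand $|c|$ in base $B=\lfloor|c|^{1/t}\rfloor+1$. There are at most $t$ terms, and each is a product of $t$ integers between $0$ and $B$. Hence $\|c\,\Pi_{S,Y}y\|\le t2^tB\|y\|$, and $t2^tB\le8^t|c|^{1/t}$. Finally $\Pi$ is the sum of the $\Pi_{S,Y}$ over the at most $n^t$ sets $S$ of size $t$. Here $Y=\emptyset$ for $\Pi_t$, and $Y=\{l:l>\max S\}$ for $\Pi_{\ge t}$.
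\end{proof}

\begin{lemma}\label{lem:scalar}
Let $1\le j\le d$ and let $c\ne0$ be a multiple of $d!$. Then
\[
\|c\,\Pi_jy\|\le n^{O(\sqrt d)}|c|^{1/j}\|y\|.
\]
\end{lemma}
\begin{proof}
Put $t=\lceil\sqrt d\rceil$. For $j\le t$ this follows from Lemma~\ref{lem:mark}. Let $j>t$ and assume $c>0$. Write $c/d!=\sum_ec_e2^{je}$ with digits $0\le c_e<2^j$, where $e\ge0$ and $2^e\le c^{1/j}$. By \eqref{eq:radial},
\[
c\,\Pi_jy=\sum_ec_e\,d!\,\Pi_{\ge t}\Pi_jD_{2^e}y\equiv\sum_e\sum_{\lambda=0}^d\bigl(c_e\,d!\,\gamma_{j,\lambda}\bigr)\,\Pi_{\ge t}D_{\lambda2^e}y .
\]
The coefficients in brackets are integers of size $n^{O(d)}$. By Lemma~\ref{lem:mark} each term contributes at most $n^{O(\sqrt d)}2^e\|y\|$, and $\sum_e2^e\le2c^{1/j}$.
\end{proof}

\subsection{The defect of a power}
We keep the blocks $B_1,\dots,B_r$, the number $\Lambda$ and the set $\K$ of Lemma~\ref{lem:proj}, and assume that the weights $b$ are constant on each block.

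\begin{prop}\label{prop:defect}
Let $1\le k\le d\le n$ and $\mu,N\in\N$, with $\mu b_l\le e^{2n}$ for all $l$ and $N^k\ge16^d$. Let $T\in G$ satisfy
\[
|T|\le n\mu,\qquad T-\exp(\mu Z_b)\in\A_{>k}.
\]
Put $m=N\mu b$ and assume that $|S|!\,\Lambda^{|S|}$ divides $m_S$ whenever $|S|\le d$. Then there is $h\in G$ with $hT^N\equiv\exp(Z_m)$ and
\begin{equation}\label{eq:defect}
|h|\le\mu\Bigl(n^{O(\sqrt d)}N^{1-k/d}+\#\K\cdot n^{O(\sqrt d+d/k)}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
For a variable $\nu$ put $F(\nu)=\exp(\nu\mu Z_b)\,T^{-\nu}$. Fix $i$ and define $y(\nu)\in\A[\nu]$ by
\[
1+y(\nu)=F(\nu)_{[i]}\,F(\nu)_{[i-1]}^{-1}.
\]
As in \eqref{eq:comb}, $F(N)$ is the product of these $n$ factors at $\nu=N$. So it suffices to bound $\|y(N)\|$ by the right hand side of \eqref{eq:defect}.

\medskip\noindent\emph{Step 1: two expansions.}
We have $\log T=\mu Z_b+E$ with $E\in\A_{>k}$. Expand both exponentials in $F(\nu)$ or in $F(\nu)^{-1}$. The terms without $E$ sum to $1$, and a term with $\nu^e$ which contains $E$ has degree at least $e+k$. Therefore
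\begin{equation}\label{eq:ye}
y(\nu)=\sum_{e\ge1}\nu^ey_e,\qquad y_e\in\A_{\ge e+k}.
\end{equation}

For the second expansion put
\[
X=\mu\sum_{l<i}b_lx_l,\qquad\xi=\mu b_ix_i,\qquad V=T_{[i-1]}^{-1},
\]
and let $\tau$ be the $i$th component of $T$. Terms of second order in $\xi$ or $\tau$ vanish. For $\nu\in\N$ this gives
\begin{align*}
\exp(\nu(X+\xi))&=\Bigl(1+\int_0^\nu\exp(sX)*\xi\,ds\Bigr)\exp(\nu X),\\
T_{[i]}^{-\nu}&=\Bigl(1-\sum_{s=1}^\nu V^s*\tau\Bigr)V^\nu .
\end{align*}
Since $\sum_{s=1}^\nu V^s=\sum_{e\ge1}\binom\nu eV(V-1)^{e-1}$, we obtain
\[
y(\nu)=\sum_{j\ge0}\frac{\nu^{j+1}}{(j+1)!}X^j*\xi-\sum_{j\ge0}\sum_{e\ge1}\frac{\nu^j}{j!}\binom\nu e\,X^jV(V-1)^{e-1}*\tau .
\]
Modulo $\A_{>d}$ only the terms with $j<d$ in the first sum and $j+e\le d$ in the second sum remain. Expanding $(V-1)^{e-1}$ we arrive at
\begin{equation}\label{eq:pjw}
y(\nu)\equiv\sum_{j=0}^{d-1}\sum_wp_{j,w}(\nu)\,X^j*w,
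\end{equation}
where $w$ runs through the list $\xi,V*\tau,\dots,V^d*\tau$. All these elements satisfy $\|w\|\le n^{O(1)}\mu$. The polynomials $p_{j,w}$ have the following properties.
\begin{enumerate}
\item[(a)] They have degree at most $d$ and no constant term, and $d!\,p_{j,w}\in\Z[\nu]$.
\item[(b)] The absolute values of their coefficients sum to at most $2^d$, by \eqref{eq:binom}.
\item[(c)] $p_{j,\xi}(N)=N^{j+1}/(j+1)!$, and $p_{j,w}(N)\in(N^j/j!)\Z$ for the other $w$.
\end{enumerate}
Comparing coefficients of $\nu^e$, we see that \eqref{eq:pjw} also yields an expression for each $y_e$.

Put $\Theta=(d!)^3$ and let $\nu_e\in[0,\Theta)$ be the residue of $N^e$ modulo $\Theta$. We split
\[
y(N)\equiv y'+y'',\qquad y'=\sum_{e=1}^d(N^e-\nu_e)y_e,\qquad y''=\sum_{e=1}^d\nu_ey_e.
\]
The first part has large but highly divisible coefficients. The second has small coefficients and carries the arithmetic.

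\medskip\noindent\emph{Step 2: the divisible part.}
Let $g_0=\prod_{l<i}(1+x_l)$ and $g=D_{\mu b}\,g_0$. Then $X^j=\Pi_j(g-1)^j$, and \eqref{eq:radial} gives
\[
X^j\equiv\sum_{\lambda=0}^d\sum_{s=0}^j\gamma_{j,\lambda}(-1)^{j-s}\binom js(D_\lambda g)^s .
\]
Consequently $y_e$ is congruent to a linear combination of $n^{O(1)}$ elements $z=(D_\lambda g)^s*w$ with $\|z\|\le n^{O(1)}\mu$. The coefficients have denominators dividing $(d!)^2$ and absolute values at most $2^{3d+1}\le16^d$.

By \eqref{eq:ye} we have $y_e\equiv\sum_{f=e+k}^d\Pi_fy_e$. So $y'$ is congruent to a sum of $n^{O(1)}$ terms $c\,\Pi_fz$, where $f\le d$, the integer $c$ is a multiple of $d!$, and $|c|\le16^dN^{f-k}$. Since $16^d\le N^k$,
\[
|c|^{1/f}\le N\bigl(16^dN^{-k}\bigr)^{1/f}\le N\bigl(16^dN^{-k}\bigr)^{1/d}=16N^{1-k/d}.
\]
Lemma~\ref{lem:scalar} now shows that $\|y'\|\le\mu\,n^{O(\sqrt d)}N^{1-k/d}$.

\medskip\noindent\emph{Step 3: the residual part.}
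We have $y''\equiv\sum_{j,w}q_{j,w}X^j*w$, where $q_{j,w}$ is obtained from $p_{j,w}$ by replacing each power $\nu^e$ with $\nu_e$. By (a) and (b),
\begin{equation}\label{eq:q}
q_{j,w}-p_{j,w}(N)\in d!\,\Z,\qquad|q_{j,w}|\le2^d\Theta .
\end{equation}
Fix $j$ and $w$, and put $\Gamma=\gcd(d!,\Lambda^j)$. Let $\sigma$ run through the types of the $j$-element subsets of $[i-1]$, and put $Y_\sigma=\Pi_\sigma(g_0-1)^j$. Then $X^j=\sum_\sigma(\mu b)^\sigma Y_\sigma$.

We interpolate between the vectors $(1,\dots,1)$ and $\mu b$. For $0\le u\le u_0$ let $a(u)$ have entries $a(u)_l=\min(2^u,\mu b_l)$, where $u_0=O(n)$ is chosen so that $a(u_0)=\mu b$. These vectors are constant on blocks. Define
\[
(\omega_{\sigma,u},\,w_u)=
\begin{cases}
\bigl(a(u)^\sigma a(u)_i,\ a(u)_i\,x_i\bigr),&w=\xi,\\
\bigl(a(u)^\sigma,\ w\bigr),&\text{otherwise},
\end{cases}
\]
and put $c_\sigma=q_{j,w}\,\omega_{\sigma,u_0}$. With $w_0$ as just defined, we have
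\[
q_{j,w}X^j*w=\sum_\sigma c_\sigma\,Y_\sigma*w_0,\qquad
\omega_{\sigma,u}\,Y_\sigma*w_0=(D_{a(u)}Y_\sigma)*w_u .
\]

Let $S\subseteq[i-1]$ have type $\sigma$. By (c), the number $p_{j,w}(N)\,\omega_{\sigma,u_0}$ equals $m_{S\cup\{i\}}/(j+1)!$ if $w=\xi$, and is an integer multiple of $m_S/j!$ otherwise. By hypothesis it lies in $\Lambda^j\Z$. Together with \eqref{eq:q} this shows that $c_\sigma\in\Gamma\Z$.

The integers $\omega_{\sigma,u}$ satisfy $\omega_{\sigma,0}=1$ and $\omega_{\sigma,u+1}\le2^d\omega_{\sigma,u}$. Successive division with remainder by $\omega_{\sigma,u_0},\dots,\omega_{\sigma,0}$ gives
\[
c_\sigma=\Gamma\sum_uc_{\sigma,u}\,\omega_{\sigma,u},\qquad c_{\sigma,u}\in\Z,\quad|c_{\sigma,u}|\le2^d\Theta .
\]
By Lemma~\ref{lem:proj},
\[
q_{j,w}X^j*w\equiv\sum_u\sum_{\lambda\in\K}\Bigl(\sum_\sigma c_{\sigma,u}\,\Gamma\gamma_{\sigma,\lambda}\Bigr)\bigl(D_\lambda D_{a(u)}(g_0-1)^j\bigr)*w_u .
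\]
The sums in large brackets are integers, of size $n^{O(d)}$ by \eqref{eq:K}. Expand $(g_0-1)^j$ and note that $|D_\lambda D_{a(u)}g_0^s|\le n^3\mu$ for $0\le s\le j$. Summing over $j$ and $w$, we find that $y''$ is congruent to a combination of $\#\K\cdot n^{O(1)}$ elements $z$ with $\|z\|\le n^{O(1)}\mu$, with integer coefficients of size $n^{O(d)}$.

Finally let $t=\min(k,\lceil\sqrt d\rceil)$. By \eqref{eq:ye} we have $y''=\Pi_{\ge t}y''$. Applying Lemma~\ref{lem:mark} to each term, we get
\[
\|y''\|\le\#\K\cdot\mu\,n^{O(t+d/t)}\le\#\K\cdot\mu\,n^{O(\sqrt d+d/k)}.\qedhere
\]
\end{proof}

\begin{remark}
When all blocks are singletons and $d=n$, we have $\Lambda=1$ and $\#\K=2^n$. The divisibility hypothesis is then exactly \eqref{D}. The factor $\#\K$ occurs in \eqref{eq:defect} only once, and not in the term containing $N$. Since $2<e$, it is negligible in comparison with $n\#$. This is what allows an exact answer in Theorem~\ref{thm:equal}.
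\end{remark}

\section{Construction of fair dice}\label{sec:construction}

From now on $n$ is sufficiently large, and
\[
k=\lfloor n^{0.6}\rfloor,\qquad\mu=\prod_{p\le n^{0.92}}p=\exp\bigl((1+o(1))n^{0.92}\bigr).
\]

\subsection{An almost fair word which absorbs}
\begin{prop}\label{prop:almost}
For all weights $b\in\N^n$ there is $T\in G^+$ with $|T|\le n\mu$ and $T-\exp(\mu Z_b)\in\A_{>k}$ which has the following property. If $h\in G$ and $N\in\N$ satisfy
\[
N\ge\exp(n^{0.1}),\qquad|h|\le N\mu\exp(-n^{0.1}),
\]
then $hT^N\in G^+$.
\end{prop}
\begin{proof}
Let $\alpha$ be the least primorial which is at least $n^J$. Then $\alpha=\exp(O(\log^2n))$ and $\alpha$ divides $\mu$. Put $N_0=\mu/\alpha$ and $g=\prod_{l=1}^n(1+\alpha x_l)$.

We first work with all weights equal to $1$ and with singleton blocks. Apply Proposition~\ref{prop:defect} with $g,\alpha,N_0,1,k$ in the roles of $T,\mu,N,k,d$. Its divisibility hypothesis holds, because every prime up to $k$ divides $\mu$ and so $j!$ divides $\mu^j$ for $j\le k$. We obtain $h_0\in G$ such that $h_0g^{N_0}$ agrees with $\exp(\mu\sum x_l)$ up to degree $k$, and
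\[
|h_0|\le\alpha\bigl(n^{O(\sqrt k)}N_0^{1-1/k}+n^{O(k)}\bigr)\le N_0\exp(-n^{0.31}).
\]
Let $M=\lfloor N_0/2\rfloor$. By Corollary~\ref{cor:absorb} the element $C=h_0g^{N_0-M}$ is positive. So $Cg^M$ is a positive word with $\mu$ copies of each letter.

Reversal of monomials is an anti-automorphism of $\A$ which preserves $G^+$ and fixes $\exp(\mu\sum x_l)$. Let $T$ be obtained from $Cg^M$ by reversing and then applying $D_b$. With respect to the weights $b$ we have $|T|\le n\mu$, and $T$ agrees with $\exp(\mu Z_b)$ up to degree $k$. Moreover $T=\tilde g^M\tilde C$, where $\tilde C\in G^+$ and $\tilde g$ is a product as in Corollary~\ref{cor:absorb}. Therefore
\begin{equation}\label{eq:ball}
sT\in G^+\qquad\text{whenever }|s|\le Me^{-C_1\log^3n}.
\end{equation}

Put $\rho=\lfloor n^{-J}Me^{-C_1\log^3n}\rfloor$ and $R=\lceil n\mu/\rho\rceil=\exp(O(\log^3n))$. Theorem~\ref{thm:schedule} shows that $h$ is the value of a schedule of amplitude $n^J$ and duration at most
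\[
\exp(O(\log^4n))\,(1+|h|/\rho)\le N.
\]
We pad this schedule to duration $N$. Its entries have length at most $n^J\rho$, so $hT^N\in G^+$ by \eqref{eq:ball} and \eqref{eq:value}.
\end{proof}

\subsection{A criterion for existence}
\begin{theorem}\label{thm:criterion}
Let $n$ be sufficiently large. Let $[n]$ be partitioned into blocks $B_1,\dots,B_r$ of size at most $\beta$, and put $\Lambda=\lcm(1,\dots,\beta)$. Let $b\in\N^n$ be constant on blocks with $b_i\le e^n$, and let $N$ be an integer with
\[
N\ge\exp(n^{0.95})\prod_g(|B_g|+1).
\]
Put $m=N\mu b$. If $|S|!\,\Lambda^{|S|}$ divides $m_S$ for every $S\subseteq[n]$, then there are permutation-fair dice of sizes $m_1,\dots,m_n$.
\end{theorem}
\begin{proof}
Take $T$ from Proposition~\ref{prop:almost} and apply Proposition~\ref{prop:defect} with $d=n$. We get $h\in G$ with $hT^N=\exp(Z_m)$. We have $N^{-k/n}\le\exp(-\frac12n^{0.55})$ and $n/k=O(\sqrt n)$, while \eqref{eq:K} gives $\#\K\le N\exp(-n^{0.95})$. Hence
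\[
|h|\le N\mu\,n^{O(\sqrt n)}\bigl(\exp(-\tfrac12n^{0.55})+\exp(-n^{0.95})\bigr)\le N\mu\exp(-n^{0.1}).
\]
By Proposition~\ref{prop:almost} the element $\exp(Z_m)=hT^N$ is positive, and Proposition~\ref{prop:fair} applies.
\end{proof}

\subsection{Dice of equal size}
Write $v_p$ for the $p$-adic valuation and recall that
\begin{equation}\label{eq:legendre}
v_p(j!)\le\frac{j-1}{p-1}\qquad(j\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Condition \eqref{D} with $|S|=p$ shows that every prime $p\le n$ divides $m$.

Conversely, use singleton blocks, so that $\Lambda=1$, and take $b_i=1$ and $N=n\#/\mu$. Then $N=e^{(1+o(1))n}\ge2^n\exp(n^{0.95})$. By \eqref{eq:legendre}, $j!$ divides $(n\#)^j$ for all $j\le n$. So Theorem~\ref{thm:criterion} shows that $\exp(n\#\sum x_i)$ is positive. Its powers are positive too, and they account for all multiples of $n\#$.
\end{proof}

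\subsection{The total number of faces}
\begin{proof}[Proof of Theorem~\ref{thm:total}]
By \eqref{D}, at most $p-1$ of the sizes $m_i$ are not divisible by a given prime $p$. The prime number theorem gives
\[
\sum_i\log m_i\ge\sum_{p\le n}(n-p+1)\log p=\bigl(\tfrac12+o(1)\bigr)n^2 .
\]
So some die has at least $e^{(1/2+o(1))n}$ faces.

For the upper bound let $\beta=\lceil\sqrt n\rceil$, and partition $[n]$ into $r=\lceil n/\beta\rceil$ blocks of size at most $\beta$. Give each block the weight $1$. Then go through the primes $\beta<p\le n$. For each of them put $u_p=\lfloor(p-1)/\beta\rfloor$, and multiply the $r-u_p$ currently smallest weights by $p$. Throughout this process the ratio of any two weights stays at most $n$. The final weights therefore satisfy
\begin{align*}
\log b_i&\le\log n+\frac1r\sum_{\beta<p\le n}(r-u_p)\log p\\
&\le\log n+\sum_{p\le n}\Bigl(1-\frac p{r\beta}+\frac2r\Bigr)\log p=\bigl(\tfrac12+o(1)\bigr)n .
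\end{align*}
Take $N=\Lambda\lceil\exp(2n^{0.95})\rceil$ and $m=N\mu b$. Both $\Lambda$ and $\prod_g(|B_g|+1)$ are at most $n^{O(\sqrt n)}$. So $N$ is large enough for Theorem~\ref{thm:criterion}, and $N\mu=e^{o(n)}$.

It remains to check divisibility. Let $|S|=j$. If $p\le\beta$, then $v_p(m_i)\ge v_p(\Lambda)+1$ for all $i$, which suffices by \eqref{eq:legendre}. If $p>\beta$, then $p$ does not divide $\Lambda$, and there is nothing to prove unless $p\le j$. In that case at most $u_p\beta\le p-1$ of the numbers $b_i$ are not divisible by $p$, so
\[
v_p(m_S)\ge j-p+1\ge\frac{j-1}{p-1}\ge v_p(j!).
\]
Theorem~\ref{thm:criterion} now provides permutation-fair dice with $\sum_im_i\le e^{(1/2+o(1))n}$ faces in total.
\end{proof}

\section{Open Problems}\label{sec:open}
\begin{enumerate}
\item Find the least $n_0$ in Theorem~\ref{thm:equal}. The value which comes out of our proof is very large and says nothing about dice of practical size.
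\item Describe all size vectors of permutation-fair dice. The quadratic lower bound of \cite{GHR} for a single die shows that \eqref{D} is not sufficient in general.
\item Determine the order of the error term in the exponent of Theorem~\ref{thm:total}.
\item Suppose that the faces may have arbitrary positive probabilities, so that the arithmetic obstruction disappears. Are polynomially many faces enough?
\end{enumerate}

\appendix
\section{Equal sums of powers}\label{app}

The following lemma is the classical pigeonhole argument for the Prouhet--Tarry--Escott problem, cf.\ \cite{Wri}. To obtain disjoint sets we add the sunflower lemma of Erd\H{o}s and Rado \cite{ER}. It states that among more than $s!\,n^s$ distinct sets of size $s$ there are $n+1$ whose pairwise intersections all coincide.

\begin{lemma}\label{lem:PTE}
Let $n\ge2$ and $P=n^{25}$. There are pairwise disjoint sets $Q_0,\dots,Q_n\subseteq\{0,\dots,P-1\}$ with $0\in Q_0$, and numbers $\epsilon_1,\dots,\epsilon_{P-1}\in\{0,\pm1\}$, such that \eqref{eq:PTE} holds for every polynomial $f$ of degree at most $n$ with values in a rational vector space.
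\end{lemma}
\begin{proof}
Put $s=n^2$. There are at least $(P/s)^s$ subsets of $\{0,\dots,P-1\}$ of size $s$. The vector of their power sums of degrees $1,\dots,n$ takes at most $s^nP^{n(n+1)/2}$ values. Since
\[
P^{s-n(n+1)/2}\ge P^{n^2/4}>n^{6n^2}\ge s^n\,s^s\,s!\,n^s,
\]
more than $s!\,n^s$ of the subsets have the same power sums. Choose $n+1$ of them by the sunflower lemma and remove their common intersection. The remaining sets are nonempty and disjoint, and they have the same power sums of degrees $0,\dots,n$. This property is preserved by translation. After translating and renumbering we may therefore assume that the least element of their union is $0$ and belongs to $Q_0$. Finally put $\epsilon_v=1$ for $v\in Q_1$, $\epsilon_v=-1$ for $v\in Q_0\setminus\{0\}$, and $\epsilon_v=0$ otherwise.
\end{proof}

\end{document}
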